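\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Divisibility of sums of multinomial coefficients]{A criterion for the $p$-adic divisibility of sums of multinomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B65; Secondary 05A10, 11A07, 11S80, 33C20}

\begin{abstract}
Let $h\ge2$ and $m$ be integers, and let $p$ be a prime not dividing $m$. Put
\[
S_n=\sum_{k=0}^{n-1}\frac{(hk)!}{(k!)^hm^k}\quad\text{and}\quad
T_n=\sum_{k=0}^{n-1}\binom{n-1}k(-1)^k\frac{(hk)!}{(k!)^hm^k}.
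\]
Z.-W. Sun proved that $\nu_p(S_n)\ge\nu_p(n)$ and $\nu_p(T_n)\ge\nu_p(n)$ when $h=2$ and $p\mid m-4$. For arbitrary $h$, $m$ and $p$, we show that these inequalities hold for all $n$ if and only if $p^2\mid S_{p^2}$. In that case
\[
\nu_p(S_n)\ge\nu_p(n)+|\{i\ge1:\ \{n/p^i\}>1/h\}|,
\]
and $\nu_p(T_n)$ is at least the number of digits $p-1$ of $n-1$ in base $p$. Otherwise, either $\nu_p(S_{p^a})=0$ for all $a$, or $\nu_p(S_{p^{2a}})=a$ for all $a$. We deduce Sun's conjecture for $h=p-1$ in its strong form. For $h=p-1$ and $p>3$ we also determine $S_{p^a}/p^a$ modulo $p$ in terms of the Wilson and Fermat quotients, which confirms a conjecture of Guo and Zeng.
\end{abstract}
\maketitle

\section{Introduction}

For a prime $p$, let $\nu_p$ denote the $p$-adic valuation. In 2011 Sun \cite[Theorem 1.1]{S11} settled several conjectures of Guo and Zeng \cite{GZ} by proving that
\begin{equation}\label{sun}
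\nu_p\bigg(\sum_{k=0}^{n-1}\frac{\binom{2k}k}{m^k}\bigg)\ge\nu_p(n)
\quad\text{and}\quad
\nu_p\bigg(\sum_{k=0}^{n-1}\binom{n-1}k(-1)^k\frac{\binom{2k}k}{m^k}\bigg)\ge\nu_p(n)
\end{equation}
whenever $p$ is odd and $p\mid m-4$. He also evaluated the two sums modulo $p^{\nu_p(n)+\nu_p(m-4)}$, losing one power of $p$ for the second sum when $p=3$. For $p=3$ and $m=1$, the first valuation had been found exactly by Strauss, Shallit and Zagier \cite{SSZ}. Zhang and Pan \cite{ZP} later proved the $3$-adic refinements predicted in \cite[Conjecture 1.1]{S11}, and further extensions are due to Sun \cite{S21} and Zhang \cite{Z}.

These results all concern $\binom{2k}k$. Sun \cite[Conjecture 1.2]{S11} conjectured an analogue for $((p-1)k)!/(k!)^{p-1}$ and determined the first sum modulo $p$. The case $p=5$ goes back to \cite[Conjecture 5.6]{GZ}. To our knowledge both conjectures have remained open. In this paper we decide when the analogue of \eqref{sun} holds for $(hk)!/(k!)^h$, for every $h$, $m$ and $p$, and we show that it then holds with larger exponents.

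We write $\N=\{0,1,\ldots\}$ and $\Z^+=\{1,2,\ldots\}$, and $\Z_p$ for the ring of $p$-adic integers. As usual, $\{x\}$ is the fractional part of $x$, $(x)_k=x(x+1)\cdots(x+k-1)$, and $H_n=\sum_{0<k\le n}1/k$. The symbol $[P]$ is $1$ if $P$ is true and $0$ if not. For $h\ge2$ and $m\in\Z_p^\times$, set
\[
A_k=\frac{(hk)!}{(k!)^h},\qquad S_n(m)=\sum_{k=0}^{n-1}\frac{A_k}{m^k},\qquad
T_n(m)=\sum_{k=0}^{n-1}\binom{n-1}k(-1)^k\frac{A_k}{m^k}.
\]
We have $A_k=h!\prod_{j=1}^h\binom{jk-1}{k-1}$ for $k>0$. Hence $S_n(m)\equiv T_n(m)\equiv1\pmod p$ if $p\le h$, and only the primes $p>h$ need attention. For $n\in\Z^+$ define
\begin{align*}
\sigma(n)&=\nu_p(n)+|\{i\in\Z^+:\ \{n/p^i\}>1/h\}|,\\
\tau(n)&=\text{the number of digits $p-1$ in the expansion of $n-1$ in base $p$}.
\end{align*}
Then
\begin{equation}\label{compare}
\tau(n)\ge\nu_p(n)\quad\text{and}\quad
\sigma(n)\ge\nu_p\bigg(n\binom{jn}n\bigg)\quad(j=1,\ldots,h).
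\end{equation}
Indeed, $\nu_p(\binom{jn}n)=\sum_{i\ge1}(\lfloor jx_i\rfloor-\lfloor(j-1)x_i\rfloor)$ with $x_i=\{n/p^i\}$, and each summand is at most $[x_i>1/h]$.

Here is our main result.

\begin{theorem}\label{T1}
Let $h\ge2$, let $p>h$ be a prime, and let $m\in\Z_p^\times$. Consider the $p$-adic integers
\[
F=\sum_{k=0}^{p-1}\frac{A_k}{m^k},\qquad E=\sum_{k=0}^{p-1}k\frac{A_k}{m^k},\qquad
G=\sum_{k=0}^{p-1}h(H_{hk}-H_k)\frac{A_k}{m^k}.
\]
The following hold for all $a,n\in\Z^+$.

{\rm(i)} We have $S_{p^a}(m)\equiv T_{p^a}(m)\equiv F^a\pmod p$.

{\rm(ii)} If $p\mid F$, then $\nu_p(S_n(m))\ge\sigma(n)/2$, $\nu_p(T_n(m))\ge\tau(n)/2$, and
\begin{equation}\label{half}
S_{p^{2a}}(m)\equiv T_{p^{2a}}(m)\equiv(pEG)^a\pmod{p^{a+1}}.
\end{equation}

{\rm(iii)} Suppose that
\begin{equation}\label{crit}
F\equiv EG\equiv0\pmod p.
\end{equation}
Then
\begin{equation}\label{main}
\nu_p(S_n(m))\ge\sigma(n)\quad\text{and}\quad\nu_p(T_n(m))\ge\tau(n).
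\end{equation}
Moreover, if $m'\equiv m\pmod{p^a}$, then
\begin{equation}\label{vary}
\begin{aligned}
S_n(m')&\equiv S_n(m)\pmod{p^{\sigma(n)+a-[p\nmid E]}},\\
T_n(m')&\equiv T_n(m)\pmod{p^{\tau(n)+a-[p\nmid E]}}.
\end{aligned}
\end{equation}

Consequently, each of the following is equivalent to \eqref{crit}:

{\rm(a)} $\nu_p(S_n(m))\ge\nu_p(n)$ for all $n\in\Z^+$;

{\rm(b)} $\nu_p(T_n(m))\ge\nu_p(n)$ for all $n\in\Z^+$;

{\rm(c)} $p^2\mid S_{p^2}(m)$.
\end{theorem}

\begin{remark}\label{general}
We shall prove Theorem \ref{T1} for any odd prime $p$ and any sequence
\begin{equation}\label{hyp}
A_k=c^k\,\frac{(\alpha_1)_k\cdots(\alpha_d)_k}{(k!)^d},
\end{equation}
where $c\in\Z_p^\times$, the $\alpha_j\in(0,1)$ are rational $p$-adic integers, and $\{p\alpha_1\},\ldots,\{p\alpha_d\}$ is a permutation of $\alpha_1,\ldots,\alpha_d$. In this generality, $1/h$ in the definition of $\sigma(n)$ becomes $\lambda=\min_j\alpha_j$, and $h(H_{hk}-H_k)$ becomes
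\[
\sum_{j=1}^d\sum_{0\le l<k}\Big(\frac1{l+\alpha_j}-\frac1{l+1}\Big).
\]
The multinomial coefficients correspond to $d=h-1$, $\alpha_j=j/h$ and $c=h^h$.
\end{remark}

Note that \eqref{crit} depends only on $m$ modulo $p$. Our first corollary sharpens all the assertions of \cite[Theorem 1.1]{S11}.

\begin{corollary}\label{C1}
Let $h=2$, let $p$ be an odd prime, and let $m\equiv4\pmod{p^a}$ with $a\in\Z^+$. Then \eqref{main} holds for all $n\in\Z^+$, and
\begin{align}
\frac{S_n(m)}{n\binom{2n-1}{n-1}}&\equiv\frac1{4^{n-1}}-[p=3](n-1)\frac{m-4}3\pmod{p^a},\label{h2S}\\
T_n(m)&\equiv\frac{\binom{2n-2}{n-1}}{4^{n-1}}\pmod{p^{\tau(n)+a-[p=3]}}.\label{h2T}
\end{align}
In particular, $\nu_p(S_n(m))=\nu_p(n\binom{2n}n)$ if $p>3$.
\end{corollary}

\begin{proof}
Induction on $n$ gives
\begin{equation}\label{moment}
\sum_{k=0}^{n-1}\binom kj\frac{\binom{2k}k}{4^k}
=\frac{n\binom{2n-1}{n-1}}{4^{n-1}(2j+1)}\binom{n-1}j\qquad(j\in\N).
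\end{equation}
The case $j=0$ shows that (c) holds for $m=4$. The case $j=1$, $n=p$ shows that $p\mid E$ exactly when $p>3$. Also, $T_n(4)=\binom{2n-2}{n-1}/4^{n-1}$ by the Chu--Vandermonde identity. Theorem \ref{T1} now gives everything except \eqref{h2S} for $p=3$.

The following direct argument, in the spirit of \cite{SSZ}, proves \eqref{h2S} for every odd $p$. With $\ve=4/m-1$, \eqref{moment} yields
\[
S_n(m)=S_n(4)\sum_{j=0}^{n-1}\binom{n-1}j\frac{\ve^j}{2j+1}.
\]
For $j\ge2$ we have $2j+1<p^j$, so $p^a$ divides $\ve^j/(2j+1)$. Finally, $\ve/3\equiv-[p=3](m-4)/3\pmod{p^a}$.
\end{proof}

\begin{corollary}\label{C2}
Let $p$ be an odd prime, and let $h=p-j$ with $1\le j\le p/3$. Then \eqref{crit} holds if and only if
\begin{equation}\label{near}
m\equiv-h!\pmod p\quad\text{and}\quad H_{j-1}+\frac{2^j}{j\binom{2j}j}\equiv1\pmod p.
\end{equation}
\end{corollary}

\begin{proof}
We have $\nu_p(A_2)=1$, and $p^2\mid A_k$ for $2<k<p$. Also, $pH_{hk}\in\Z_p$ for $k<p$. Thus $F\equiv1+h!/m\pmod p$. If $p\mid F$, then $E\equiv-1\pmod p$ and
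\[
\frac Gh\equiv1-H_{p-j}+\frac{(2h)!}{p\,2^h(h!)^2}\pmod p.
\]
Modulo $p$ we have $H_{p-j}\equiv H_{j-1}$, $2^{-h}\equiv2^{j-1}$, $(2h)!/p\equiv-(p-2j)!$, and $(p-i)!\equiv(-1)^i/(i-1)!$ for $0<i<p$. Therefore
\[
\frac Gh\equiv1-H_{j-1}-\frac{2^{j-1}((j-1)!)^2}{(2j-1)!}=1-H_{j-1}-\frac{2^j}{j\binom{2j}j}\pmod p.\qedhere
\]
\end{proof}

The second congruence in \eqref{near} is an equality when $j=1$. For any fixed $j>1$ its left side exceeds $1$, so it holds for only finitely many $p$. For instance, it never holds when $j=2$, and it holds only for $p=19$ when $j=3$. Thus (c) cannot be weakened to $p\mid S_p(m)$, and the value $h=p-1$ is exceptional.

\begin{corollary}[{\cite[Conjecture 1.2]{S11}}]\label{C3}
For every prime $p$ and every $n\in\Z^+$, both
\[
\sum_{k=0}^{n-1}\binom{(p-1)k}{k,\ldots,k}\quad\text{and}\quad
\sum_{k=0}^{n-1}\binom{n-1}k(-1)^k\binom{(p-1)k}{k,\ldots,k}
\]
are divisible by $p^{\nu_p(n)}$. If $p>2$, the first sum has $p$-adic valuation at least $\nu_p(n\binom{2n}n)$.
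\end{corollary}

\begin{proof}
For $p=2$ the sums equal $n$ and $[n=1]$. For $p>2$, Wilson's theorem gives \eqref{near} with $j=m=1$. Now use \eqref{main} and \eqref{compare}.
\end{proof}

For $h=p-1$ we can also find the leading term. Let
\[
w_p=\frac{(p-1)!+1}p\quad\text{and}\quad q_p=\frac{2^{p-1}-1}p.
\]

\begin{theorem}\label{T2}
Let $p>3$ be a prime, $h=p-1$, and $m=1+p\mu$ with $\mu\in\Z_p$. Define
\begin{equation}\label{rec}
s_0=1,\qquad s_1=w_p+\mu-1,\qquad s_{a+1}=w_ps_a+(q_p-2)s_{a-1}\quad(a\in\Z^+).
\end{equation}

{\rm(i)} For every $a\in\Z^+$,
\begin{equation}\label{lead}
\frac{S_{p^a}(m)}{p^a}\equiv s_a\pmod p\quad\text{and}\quad
\frac{T_{p^a}(m)}{p^a}\equiv s_a+s_{a-1}\pmod p.
\end{equation}

{\rm(ii)} Given $n\in\Z^+$, let $n_0=n$ and $n_{i+1}=\lceil(n_i-1)/p\rceil$. Let $I$ be the finite set $\{i\in\N:p\nmid n_i\}$, and let $e=\min_{i\in I}(i+\nu_p(A_{n_i}))$. Then
\begin{equation}\label{leadn}
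S_n(m)\equiv-\sum_{i\in I}p^is_iA_{n_i}\pmod{p^{e+1}}.
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Conjecture 5.6]{GZ}}]
For all $a,n\in\Z^+$,
\[
\sum_{k=0}^{5^an-1}\binom{4k}{2k}\binom{2k}k^2\equiv0\pmod{5^a},\qquad
\sum_{k=0}^{5^a-1}\binom{4k}{2k}\binom{2k}k^2\equiv(-5)^a\pmod{5^{a+1}}.
\]
\end{corollary}

\begin{proof}
The first congruence is a case of Corollary \ref{C3}. Since $w_5=5$ and $q_5=3$, the recurrence \eqref{rec} with $\mu=0$ gives $s_a\equiv(-1)^a\pmod5$.
\end{proof}

\begin{remark}
We have $s_a=u_{a+1}+(\mu-1)u_a$, where $u_a$ is the Lucas sequence with $u_0=0$, $u_1=1$ and the same recurrence as $s_a$. No two consecutive $u_a$ are divisible by $p$, unless $w_p\equiv q_p-2\equiv0\pmod p$. We know of no such prime: for the known Wilson primes $5$, $13$ and $563$, the residues of $q_p$ are $3$, $3$ and $146$. For every other prime $p>3$ and every $a$, the equality $\nu_p(S_{p^a}(m))=a$ holds for all $m\equiv1\pmod p$ outside at most one class modulo $p^2$.

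The congruence \eqref{leadn} gives $\nu_p(S_n(m))=e$ whenever its right side is nonzero modulo $p^{e+1}$. We do not have an exact formula in the remaining cases. As $S_2(1)=pw_p$, such a formula would have to detect the Wilson primes.
\end{remark}

For small $h$ the criterion simplifies.

\begin{theorem}\label{T3}
Let $p>h$ be a prime and let $m\in\Z_p^\times$.

{\rm(i)} If $h=3$, then \eqref{crit} never holds. More precisely, $p\mid F$ implies $EG\equiv-1\pmod p$.

{\rm(ii)} If $h=4$, or if $h=5$ and $m\equiv5^5\pmod p$, then \eqref{crit} is equivalent to $p\mid S_p(m)$.
\end{theorem}

\begin{corollary}
Let $h=4$, and let $p>3$ be a prime dividing $m-256$. Then \eqref{main} holds for all $n\in\Z^+$ if and only if $p\equiv5,7\pmod8$.
\end{corollary}

\begin{proof}
By work of Mortenson \cite{M} and Sun \cite{S12}, $S_p(256)$ is congruent modulo $p^2$ to $0$ if $p\equiv5,7\pmod8$, and to $4x^2-2p$ if $p=x^2+2y^2\equiv1,3\pmod8$. Apply Theorem \ref{T3}(ii).
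\end{proof}

Our proofs use a Frobenius operator on $p$-adic analytic weight functions, an idea which goes back to Dwork \cite{Dw}. The three cases of Theorem \ref{T1} mirror Yu's observation \cite[Section 2]{Y} that the formal group of a smooth member of the Dwork family has height $1$, $2$ or $\infty$. We do not use that result, and the values of $m$ in Sun's theorem and conjecture correspond to singular members modulo $p$. Delaygue \cite{De} obtained lower bounds by a count of digits, or by half of that count, for Ap\'ery-like numbers, using a related induction with weight functions. Expansions of hypergeometric terms like ours also appear in \cite{LTYZ}.

Section 2 collects the lemmas. Sections 3, 4 and 5 contain the proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}.

\section{Some Lemmas}

In this section and the next, $p$ is an odd prime, $A_k$ is given by \eqref{hyp}, and $a_k=A_k/m^k$.

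Let $R$ be the ring of power series in $X$ whose coefficients lie in $\Z_p$ and tend to $0$. It is $p$-adically complete, so $1+pR$ is a multiplicative group. By Strassmann's theorem an element of $R$ is determined by its values on $\N$, and we identify it with that function. For $\phi\in\Z_p[[Y]]$ we have $\phi(pX)\in R$ and
\begin{equation}\label{taylor}
\phi(pX)\equiv\phi(0)+p\phi'(0)X\pmod{p^2R}.
\end{equation}
We put $L=\Z_p+pR$.

\begin{lemma}\label{L1}
Let $\ve\in p\Z_p$.

{\rm(i)} The function $k\mapsto(1+\ve)^k$ belongs to $1+\ve X+p\ve R$.

{\rm(ii)} The function $k\mapsto\prod_{0\le l<k}(1+\ve l)$ belongs to $1+pR$. If $p>3$, it belongs to $1+\ve\binom X2+p^2R$.
\end{lemma}

\begin{proof}
(i) The function is $\sum_{j\ge0}\ve^j\binom Xj$. Since $\nu_p(j!)\le(j-1)/2$ for $j\ge1$, the integer $\nu_p(\ve^{j-1}/j!)$ is positive for $j\ge2$ and tends to infinity.

(ii) The $p$-adic logarithm of the product is $\sum_{j\ge1}(-1)^{j-1}\ve^jP_j(k)/j$, where $P_j(k)=\sum_{0\le l<k}l^j$. Expanding $l^j$ in falling factorials shows that $P_j(X)$ is an integral combination of the polynomials $X(X-1)\cdots(X-i)/(i+1)$ with $i\le j$. So the coefficients of the $j$th term have valuation at least $j-\log(j(j+1))/\log p$. This bound is positive and tends to infinity, so the logarithm lies in $pR$.

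If $p>3$, the bound exceeds $1$ for $j\ge3$, and the term $j=2$ lies in $p^2R$ because $6P_2\in\Z[X]$. The logarithm then lies in $\ve\binom X2+p^2R$. Finally, the estimate in (i) gives $\exp f\in1+f+p^2R$ for $f\in pR$.
\end{proof}

For $\alpha\in\Z_p$, let $\alpha'\in\Z_p$ be defined by $p\alpha'-\alpha\in\{0,\ldots,p-1\}$, as in \cite{Dw}.

\begin{lemma}\label{L2}
For each $\alpha\in\Z_p$ there is $g_\alpha\in1+pR$ such that
\[
\frac{(\alpha)_{pk}}{(pk)!}=g_\alpha(k)\frac{(\alpha')_k}{k!}\quad\text{for all }k\in\N.
\]
\end{lemma}

\begin{proof}
Let $u$ run over the $p-1$ units among $\alpha,\alpha+1,\ldots,\alpha+p-1$. Then
\[
(\alpha)_{pk}=(-p)^k(\alpha')_k\cdot\Big(-\prod_uu\Big)^k\prod_u\prod_{0\le l<k}\Big(1+\frac{pl}u\Big).
\]
By Wilson's theorem and Lemma \ref{L1}, the factor after the dot belongs to $1+pR$. Divide by the same formula for $\alpha=\alpha'=1$.
\end{proof}

For $n\in\N$, $N\in\Z$ and $f\in R$, put
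\[
\Sigma_{n,N}(f)=\sum_{0\le k<n}(-1)^k\binom Nka_kf(k),\qquad
\Sigma_n(f)=\Sigma_{n,-1}(f)=\sum_{0\le k<n}a_kf(k).
\]
Thus $S_n(m)=\Sigma_n(1)$ and $T_n(m)=\Sigma_{n,n-1}(1)$.

\begin{lemma}\label{L3}
For each $N\in\Z$ there is a $\Z_p$-linear map $U_N:R\to L$ such that
\begin{equation}\label{frob}
\Sigma_{pn,N}(f)=\Sigma_{n,\lfloor N/p\rfloor}(U_Nf)\qquad(n\in\N,\ f\in R).
\end{equation}
When $N\equiv-1\pmod p$, it has the following further properties.

{\rm(i)} $U_N1\equiv F$ and $U_NX\equiv E\pmod{pR}$.

{\rm(ii)} If $p\mid F$, then $U_N1\in p(GX+L)$.

{\rm(iii)} If $p\mid E$, then $U_NX\in p(\Z_pX+L)$.
\end{lemma}

\begin{proof}
Let $z=c/m$. For $0\le r<p$ put
\[
\phi_r(Y)=z^r\frac{(Y-N)_r}{(Y+1)_r}\prod_{j=1}^d\frac{(Y+\alpha_j)_r}{(Y+1)_r}\in\Z_p[[Y]],
\]
and let $g=(z^{p-1})^Xg_{-N}\,g_{\alpha_1}\cdots g_{\alpha_d}\in1+pR$. We have $(-1)^k\binom Nk=(-N)_k/k!$ and $(-N)'=-\lfloor N/p\rfloor$. Since $\{p\alpha_j\}'=\alpha_j$, the map $\alpha\mapsto\alpha'$ permutes $\alpha_1,\ldots,\alpha_d$. Hence Lemma \ref{L2} gives
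\[
(-1)^{pk+r}\binom N{pk+r}a_{pk+r}=(-1)^k\binom{\lfloor N/p\rfloor}ka_k\,g(k)\phi_r(pk).
\]
So \eqref{frob} holds with
\begin{equation}\label{Udef}
U_Nf=g(X)\Phi_f(pX),\quad\text{where}\quad\Phi_f(Y)=\sum_{r=0}^{p-1}\phi_r(Y)f(Y+r)\in\Z_p[[Y]].
\end{equation}
By \eqref{taylor}, $U_Nf\equiv\Phi_f(0)\pmod{pR}$, and in particular $U_Nf\in L$. If $p\mid\Phi_f(0)$, then $\Phi_f(pX)\in pR$, and hence
\[
U_Nf\equiv\Phi_f(0)+p\Phi_f'(0)X\pmod{p^2R}.
\]
For $N=-1$ we have $\Phi_1(0)=F$, $\Phi_X(0)=E$ and $\Phi_1'(0)=G$. These equalities remain true modulo $p$ when $N\equiv-1\pmod p$, because $\phi_r$ modulo $p$ depends only on $N$ modulo $p$. This proves (i)--(iii).
\end{proof}

\begin{lemma}\label{L4}
For $k\in\N$ we have $\nu_p(A_k)=\sum_{i\ge1}|\{1\le j\le d:\ \alpha_j<\{k/p^i\}\}|$.
\end{lemma}

\begin{proof}
Fix $i\ge1$. The numbers $\beta_j=\{p^i\alpha_j\}$ are a permutation of the $\alpha_j$, and the least nonnegative residue of $-\beta_j$ modulo $p^i$ is $\lfloor p^i\alpha_j\rfloor$. So exactly $\lfloor k/p^i\rfloor+[\alpha_j<\{k/p^i\}]$ of the factors of $(\beta_j)_k$ are divisible by $p^i$. For $k!$ the number is $\lfloor k/p^i\rfloor$. Now sum over $j$ and $i$.
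\end{proof}

The last lemma moves the end of a sum to a multiple of $p$. For $n=pq+r\in\Z^+$ with $0\le r<p$, put
\[
n^*=q+[r>p\lambda]\quad\text{and}\quad B_n(f)=\Sigma_n(f)-\Sigma_{pn^*}(f).
\]
Note that $p\lambda\notin\Z$. With $U=U_{-1}$, \eqref{frob} gives
\begin{equation}\label{step}
\Sigma_n(f)=B_n(f)+\Sigma_{n^*}(Uf).
\end{equation}

\begin{lemma}\label{L5}
For $n\in\Z^+$ and $f\in R$ we have $\nu_p(B_n(f))\ge\sigma(n)$. If $n^*>0$, then $\sigma(n^*)\ge\sigma(n)-1$.
\end{lemma}

\begin{proof}
If $r=0$, then $B_n(f)=0$ and $\sigma(n^*)=\sigma(n)-1$. So let $r>0$. Then $\sigma(n)=|J|$, where $J$ is the set of $i\in\N$ with
\[
\{n/p^{i+1}\}=\{q/p^i\}+r/p^{i+1}>\lambda.
\]

{\it Case} 1. $r>p\lambda$.

The sum $B_n(f)$ involves only the $k$ with $n\le k<p(q+1)$. These satisfy $\{k/p^{i+1}\}\ge\{n/p^{i+1}\}$ for all $i\in\N$, so $\nu_p(a_k)\ge|J|$ by Lemma \ref{L4}. For positive $i\in J$, either $p^i\mid q+1$, or $\{(q+1)/p^i\}=\{q/p^i\}+p^{-i}>\lambda$. Hence $\sigma(q+1)\ge|J|-1$.

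{\it Case} 2. $r<p\lambda$.

We claim that $\{q/p^i\}>\lambda$ for every $i\in J$. Otherwise the integer $b=p^i\{q/p^i\}$ satisfies $b\le p^i\lambda<b+r/p$, so that $\{p^i\lambda\}<r/p<\lambda$. This is impossible, since $\{p^i\lambda\}$ is one of the $\alpha_j$.

The claim gives $\sigma(q)\ge|J|$ if $q>0$. The sum $B_n(f)$ now involves only the $k$ with $pq\le k<n$. These satisfy $\{k/p^{i+1}\}\ge\{q/p^i\}>\lambda$ for $i\in J$, so again $\nu_p(a_k)\ge|J|$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Call $U_N$ \emph{special} if $N\equiv-1\pmod p$. Given $n\in\Z^+$, choose $b\in\Z^+$ with $p^b\ge n$, and put $N_i=\lfloor(n-1)/p^i\rfloor$. Since $\binom{n-1}k=0$ for $k\ge n$, repeated use of \eqref{frob} gives
\begin{equation}\label{Tprod}
\Sigma_{n,n-1}(f)=\Sigma_{p^b,n-1}(f)=(U_{N_{b-1}}\cdots U_{N_0}f)(0).
\end{equation}
Exactly $\tau(n)$ of these operators are special. Similarly, $S_{p^a}(m)=(U^a1)(0)$. Thus each of $S_{p^a}(m)$ and $T_{p^a}(m)$ is obtained by applying $a$ special operators to $1$ and evaluating at $0$. Part (i) now follows from Lemma \ref{L3}(i).

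From now on suppose that $p\mid F$. Then $p\lambda>1$, for otherwise Lemma \ref{L4} would give $F\equiv1\pmod p$. It follows that $n^*<n$ for all $n\in\Z^+$.

We first make an observation which serves for both (ii) and (iii). Let $0<\kappa\le1$, and let $M_0\supseteq M_1\supseteq\cdots$ be $\Z_p$-modules with $M_i\subseteq p^{\lceil\kappa i\rceil}R$. Assume that every $U_N$ maps $M_i$ into $M_i$, and that every special $U_N$ maps $M_i$ into $M_{i+1}$. Then
\begin{equation}\label{chain}
\nu_p(\Sigma_n(f))\ge\kappa(\sigma(n)+i)\quad\text{and}\quad
\nu_p(\Sigma_{n,n-1}(f))\ge\kappa(\tau(n)+i)
\end{equation}
for all $f\in M_i$. The second inequality is immediate from \eqref{Tprod}. For the first we use \eqref{step} and induction on $n$, for all $i$ at once. Lemma \ref{L5} gives $\nu_p(B_n(f))\ge\sigma(n)+\kappa i$. The term $\Sigma_{n^*}(Uf)$ vanishes if $n^*=0$. Otherwise, as $Uf\in M_{i+1}$, its valuation is at least $\kappa(\sigma(n^*)+i+1)\ge\kappa(\sigma(n)+i)$.

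\smallskip
(ii) By Lemma \ref{L3}, every $U_N$ maps $R$ into $L$, and every special $U_N$ maps $L$ into $pR$. So \eqref{chain} applies with $\kappa=1/2$ to the chain
\[
L\supseteq pR\supseteq pL\supseteq p^2R\supseteq p^2L\supseteq\cdots.
\]
Taking $f=1$ gives the two inequalities.

Next let $W$ and $W'$ be special, and let $x\in\Z_p$. By Lemma \ref{L3},
\[
W(x+pR)\subseteq p(xGX+L)\quad\text{and}\quad W'(xGX+L)\subseteq xEG+pR.
\]
Hence a product of $2a$ special operators sends $1$ into $p^a((EG)^a+pR)$. This proves \eqref{half}.

\smallskip
(iii) Assume \eqref{crit}, and put
\[
M=\begin{cases}\Z_pX+L&\text{if }p\mid E,\\ L&\text{if }p\nmid E.\end{cases}
\]
Every $U_N$ maps $M$ into $L\subseteq M$. Let $W$ be special. Then $W(pR)\subseteq pL\subseteq pM$. If $p\mid E$, then $W1$ and $WX$ lie in $pM$ by Lemma \ref{L3}(ii) and (iii). If $p\nmid E$, then $p\mid G$, and so $W1\in pL$ by Lemma \ref{L3}(ii). In both cases $WM\subseteq pM$. Therefore \eqref{chain} applies with $\kappa=1$ and $M_i=p^iM$. Taking $f=1$ we obtain \eqref{main}.

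Now let $m/m'=1+\ve$ with $p^a\mid\ve$, and let $f=(1+\ve)^X-1$. Then
\[
S_n(m')-S_n(m)=\Sigma_n(f)\quad\text{and}\quad T_n(m')-T_n(m)=\Sigma_{n,n-1}(f).
\]
By Lemma \ref{L1}(i), $f\in\ve(X+pR)\subseteq p^{a-[p\nmid E]}M$. So \eqref{vary} follows from \eqref{chain}.

\smallskip
Finally, \eqref{crit} implies (a), (b) and (c), because $\sigma(n)$ and $\tau(n)$ are at least $\nu_p(n)$. If \eqref{crit} fails, then by (i) and (ii) both $S_{p^2}(m)$ and $T_{p^2}(m)$ have valuation $0$ or $1$, so (a), (b) and (c) all fail. \qed

\begin{remark}
Assume \eqref{crit}, and let $N\equiv-1\pmod n$. Applying \eqref{frob} $\nu_p(n)$ times involves only special operators, so $\nu_p(\Sigma_{n,N}(1))\ge\nu_p(n)$. This extends the inequality in \cite[Theorem 1.1]{Z}.
\end{remark}

\section{Proof of Theorem \ref{T2}}

Here $h=p-1$ and $A_k=(hk)!/(k!)^h$. Formula \eqref{Udef} becomes
\[
Uf=g(X)\sum_{r=0}^{p-1}\rho_r(X)f(pX+r),\quad\text{where}\quad
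g(k)=\frac{a_{pk}}{a_k},\quad\rho_r(X)=\frac{(hpX+1)_{hr}}{m^r(pX+1)_r^h}.
\]
Define $\gamma\in\Z_p$ by $(p-1)!/m=-1-p\gamma$. Then $\gamma\equiv-w_p-\mu\pmod p$.

\begin{lemma}\label{L6}
The operator $V=U/p$ maps $L$ into $L$. Modulo $pL=p\Z_p+p^2R$ we have
\begin{align*}
V1&\equiv-(\gamma+1)+\big(\gamma+3-q_p-\mu(\gamma+1)\big)pX,\\
V(pX)&\equiv-1+(1-\mu)pX.
\end{align*}
\end{lemma}

\begin{proof}
Write $(pk)!=(p!)^kk!\,\Pi(k)$, where $\Pi(k)=\prod_{i=1}^{p-1}\prod_{0\le l<k}(1+pl/i)$. By Lemma \ref{L1}(ii), $\Pi\equiv1+pH_{p-1}\binom X2\equiv1\pmod{p^2R}$. Hence, by Lemma \ref{L1}(i),
\begin{equation}\label{g}
g=(m^{1-p})^X\frac{\Pi(hX)}{\Pi(X)^h}\equiv1+p\mu X\pmod{p^2R}.
\end{equation}

Let $0<r<p$. As $hr=pr-r$, we can factor $(hpX+1)_{pr-1}$ in two ways:
\[
(hpX+1)_{hr}\prod_{0<i<r}(p(hX+r)-i)=p^{r-1}(hX+1)_{r-1}\prod_{l=0}^{r-1}\prod_{i=1}^{p-1}(p(hX+l)+i).
\]
Wolstenholme's congruences $H_{p-1}\equiv0\pmod{p^2}$ and $\sum_{i=1}^{p-1}i^{-2}\equiv0\pmod p$ give $\prod_{i=1}^{p-1}(pZ+i)\equiv(p-1)!\pmod{p^3\Z_p[Z]}$. Therefore
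\[
\rho_r\equiv\frac{(-1-p\gamma)^rp^{r-1}(hX+1)_{r-1}}{(pX+1)_r^h\prod_{0<i<r}(p(hX+r)-i)}\pmod{p^3R},
\]
and the denominator is a unit of $R$. So $\rho_r\in p^3R$ for $r\ge4$, while $\rho_0=1$ and, modulo $p^3R$,
\begin{align*}
\rho_1&\equiv-(1+p\gamma)(1+pX-p^2X),\\
\rho_2&\equiv-p(1-X+pX)\big(1+p(2\gamma+2-q_p+X/2)\big),\\
\rho_3&\equiv-p^2(1-X)(1-X/2).
\end{align*}
When these are added, the terms in $X^2$ cancel. We find that
\begin{align*}
\sum_{r=0}^{p-1}\rho_r&\equiv-p(\gamma+1)-p^2(2\gamma+3-q_p)+p^2(\gamma+3-q_p)X\pmod{p^3R},\\
\sum_{r=0}^{p-1}(pX+r)\rho_r&\equiv\rho_1+2\rho_2\equiv-1-p(\gamma+2)+pX\pmod{p^2R}.
\end{align*}
Multiplying by \eqref{g} gives the stated values of $V1$ and of $V(pX)=UX$. Since $V1\in L$ and $V(pR)=UR\subseteq L$, we have $VL\subseteq L$.
\end{proof}

\noindent{\it Proof of Theorem \ref{T2}.} (i) By Lemma \ref{L6}, the classes of $1$ and $pX$ span a $V$-stable plane in the $\FF_p$-space $L/pL$. On this plane $V$ has trace $-\gamma-\mu\equiv w_p$ and determinant
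\[
-(\gamma+1)(1-\mu)+\gamma+3-q_p-\mu(\gamma+1)=2-q_p.
\]
Also, $V1\equiv-\gamma-1\equiv s_1\pmod{pR}$. The Cayley--Hamilton theorem and \eqref{rec} now give
\begin{equation}\label{Va}
V^i1\equiv s_i\pmod{pR}\qquad(i\in\N).
\end{equation}
Since $S_{p^a}(m)=p^a(V^a1)(0)$, the first congruence in \eqref{lead} follows.

For the second we use Sun's identity \cite[(2.6)]{S11}, which is an identity of polynomials in $1/m$:
\[
\frac{T_n(m)}n=\sum_{k=1}^n\binom{n-1}{k-1}(-1)^{k-1}\frac{S_k(m)}k.
\]
Write $k=p^il$, where $l=pq+r$ and $0<r<p$. Then $S_k(m)=p^i\Sigma_l(V^i1)$, so $S_k(m)/k\equiv s_iS_l(m)/l\pmod p$. As $p\mid S_{pq}(m)$, the values of the $\rho_j$ modulo $p$ give
\[
S_l(m)\equiv a_{pq}\sum_{0\le j<r}\rho_j(q)\equiv[r=1]\,a_q\pmod p.
\]
For $n=p^a$ we have $\binom{n-1}{k-1}(-1)^{k-1}\equiv1\pmod p$. Therefore
\[
\frac{T_{p^a}(m)}{p^a}\equiv s_a+\sum_{i=0}^{a-1}s_iS_{p^{a-1-i}}(m)\equiv s_a+s_{a-1}\pmod p.
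\]

(ii) Since $\lambda=1/(p-1)$, we have $n_{i+1}=n_i^*$ as long as $n_i>0$. The sequence $n_i$ decreases to $1$ and then stays at $0$. Iterating \eqref{step}, and noting that $B_l=0$ when $p\mid l$, we get
\[
S_n(m)=\sum_{i\in I}p^iB_{n_i}(V^i1).
\]
In view of \eqref{Va}, it remains to show that
\begin{equation}\label{B}
B_l(f)\equiv-A_lf(0)\pmod{pA_l\Z_p}
\end{equation}
for $f\in L$ and $l=pq+r$ with $0<r<p$. Recall that $f$ is constant modulo $p$ and that $m\equiv1\pmod p$.

If $r=1$, then $B_l(f)=a_{l-1}f(l-1)$ and $a_l/a_{l-1}=\rho_1(q)\equiv-1\pmod p$, so \eqref{B} holds. If $r\ge2$, then $B_l(f)=-\sum_{j=r}^{p-1}a_{pq+j}f(pq+j)$. In the formula of Lemma \ref{L4} for $\nu_p(A_{pq+j})$, the term $i=1$ equals $j-1$, and the other terms are nondecreasing in $j$. So only $j=r$ contributes modulo $pA_l$, and \eqref{B} holds again. \qed

\section{Proof of Theorem \ref{T3}}

We work over $\FF_p$, with $d=h-1$ and $\alpha_j=j/h$. Regard $F$, $E$ and $G$ as polynomials in $z=h^h/m$, and let $\theta=z\,d/dz$. Then $E=\theta F$ and
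\[
\Phi(Y,z):=\sum_{r=0}^{p-1}z^r\prod_{j=1}^d\frac{(Y+\alpha_j)_r}{(Y+1)_r}\equiv F+GY\pmod{Y^2}.
\]

We first consider $z=1$. Let $b_j$ be the least nonnegative residue of $\alpha_j-1$ modulo $p$, so that $b_j+b_{h-j}=p-1$. The polynomial $P(Y)=\prod_j(Y+1)_{b_j}$ is monic of degree $d(p-1)/2$, and $P(0)\ne0$. Since $(Y+1+b)_r/(Y+1)_r=(Y+1+r)_b/(Y+1)_b$, we have
\[
P(Y)\Phi(Y,1)=\sum_{r\in\FF_p}P(Y+r).
\]
The sum $\sum_{r\in\FF_p}r^i$ is $-1$ if $i$ is a positive multiple of $p-1$, and is $0$ otherwise. For $h=3$ this gives $P(0)F(1)=-1$, so $F(1)\ne0$. For $h=4$ or $5$, the derivative $P'$ has degree less than $2p-2$ and has no term in $Y^{p-1}$. Hence $P'(0)F(1)+P(0)G(1)=0$, and so $F(1)=0$ implies $G(1)=0$. This proves the theorem when $m\equiv h^h\pmod p$.

For the other values of $z$ we use the hypergeometric differential equation. Over $\FF_p$ we have $(Y+\alpha_j)_p=Y^p-Y=Y(Y+1)_{p-1}$. Comparing coefficients of powers of $z$ therefore gives
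\begin{equation}\label{ode}
\Big((\theta+Y)^d-z\prod_{j=1}^d(\theta+Y+\alpha_j)\Big)\Phi=Y^d(1-z^p).
\end{equation}

Let $h=3$, and put $D=(1-z)\theta^2-z\theta-\frac29z$. By \eqref{ode}, $DF=0$ and $DG+2(1-z)\theta F-zF=0$. The Wronskian
\[
Q=(1-z)(F^2+F\theta G-G\theta F)
\]
thus satisfies
\[
\theta Q=F\big(DG+2(1-z)\theta F-zF\big)-G\,DF=0.
\]
So $Q$ is a polynomial in $z^p$. As $\deg Q<2p$, $Q(0)=1$ and $Q(1)=0$, we have $Q=1-z^p$. At a zero $z\in\FF_p\setminus\{1\}$ of $F$ this reads $-(1-z)EG=1-z$. Hence $EG=-1$, and (i) is proved.

Let $h=4$. Now \eqref{ode} gives $DF=0$ with $D=(1-z)\theta^3-\frac32z\theta^2-\frac{11}{16}z\theta-\frac3{32}z$. Consider the quadratic expression behind Clausen's formula,
\[
Q=(1-z)\big(2F\theta^2F-(\theta F)^2\big)-zF\theta F-\tfrac3{16}zF^2.
\]
Differentiation gives $\theta Q=2F\,DF=0$. By Lemma \ref{L4}, $\deg F<p/4$, so $\deg Q<p$. Since $Q(0)=0$, it follows that $Q=0$. Thus $E=\theta F$ vanishes at every zero $z\ne1$ of $F$, and (ii) is proved. \qed

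\end{document}
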